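\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\cl}{cl}

\title{Exceptional rotations of random graphs via support vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Addario-Berry, Bhamidi, Bubeck, Devroye, Lugosi, and Oliveira introduced a
family of Erd\H{o}s-R\'enyi graphs indexed by the unit sphere of $\R^d$. They
gave twelve bounds on the dimension at which some member of the family has
atypical clique number, chromatic number, or connectivity. We give short proofs
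of eleven of these bounds, most of them in a stronger form. We show that the
twelfth is false and correct it: atypically large cliques appear when $d$ is of
order $\log^2 n$, not $\log^2 n/\log\log n$. The main tool is one elementary
inequality, obtained by sample compression, that compares the whole family with
a single $G(n,p)$. For connectivity, the same proofs close a gap of a factor of
two and confirm a conjectured exponent.
\end{abstract}

\section{Introduction}

A basic question of Vapnik-Chervonenkis theory is when an event that is unlikely
for each fixed member of a class remains unlikely after the member is chosen to
suit the data. Addario-Berry et al.\ \cite{ABBDLO} asked this question for random
graphs. Attach to the pairs $f$ of elements of $[n]=\{1,\ldots,n\}$ independent
standard normal vectors $X_f\in\R^d$. For $s$ in the unit sphere $S^{d-1}$ and
$t\in\R$, consider the graph on $[n]$ with edge set
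\[
  \Gamma(s,t)=\{f:\inner{X_f}{s}\ge t\}~,
\]
and put $\Gamma(s)=\Gamma(s,0)$. When $s$ is fixed, this is a $G(n,p)$ with
$p=1-\Phi(t)$, where $\Phi$ is the standard normal distribution function. The
problem is to find the dimension $d$ from which some $s$, called an
\emph{exceptional rotation}, produces an atypical graph.

The main results of \cite{ABBDLO} are three theorems, on clique number, chromatic
number, and connectivity. Each has four parts: a necessary and a sufficient
condition on $d$ for each of two kinds of deviation. The proofs there, which are
the only ones we know of, use coverings of the sphere, estimates for unions and
intersections of graphs over spherical caps, and symmetrization. They also rely
on theorems on the resilience of the chromatic number and on the least singular
value of a random matrix.

None of these tools is used here. We observe that for a monotone property, it is
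enough to examine directions determined by at most $d$ of the vectors $X_f$. Such
a direction is independent of all the other vectors, so its graph is an ordinary
$G(n,p)$ outside at most $d$ pairs. This gives the following inequality. A family
of subsets of a set $E$ is \emph{increasing} if it is closed under taking
supersets in $E$, and \emph{decreasing} if it is closed under taking subsets.

\begin{lemma}
\label{lem:transfer}
Let $0<p\le 1/2$ and $t=\Phi^{-1}(1-p)$. Let $E$ be a set of $M$ pairs and let
$D$ be a real number with $d\le D\le M$. Every increasing family $\A$ of subsets
of $E$ satisfies
\[
  \PROB\left\{\exists s\in S^{d-1}:\Gamma(s,t)\cap E\in\A\right\}
  \le \left(\frac{eM}{pD}\right)^{D}\PROB\left\{G(n,p)\cap E\in\A\right\}~.
\]
If $p=1/2$, the same holds for decreasing families.
\end{lemma}

\begin{proof}
We may assume $\emptyset\notin\A$, as otherwise the right-hand side exceeds $1$.
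Almost surely the $X_f$ are in general position: any $d$ of them are linearly
independent, and no affine hyperplane contains more than $d$ of them. For
$S\subseteq E$ with $1\le |S|\le d$, let $y_S\ne 0$ be the point of the convex
hull of $\{X_f:f\in S\}$ nearest to the origin, and let $u_S=y_S/\|y_S\|$.

Suppose that $F=\Gamma(s,t)\cap E\in\A$. Let $P$ be the convex hull of
$\{X_f:f\in F\}$ and let $y$ be its point nearest to the origin. Since
$\inner{x}{s}\ge t\ge 0$ on $P$, we have $\|y\|\ge t$, and the origin is not an
interior point of $P$. Hence $y$ is on the boundary of $P$. It therefore lies in
a supporting hyperplane and is a convex combination of the at most $d$ points
$X_f$, $f\in F$, in that hyperplane. Thus $y=y_S$ for some $S$. The nearest point
satisfies $\inner{x-y}{y}\ge 0$ for all $x\in P$, so
$\inner{X_f}{u_S}\ge\|y\|\ge t$ for all $f\in F$. It follows that
$\Gamma(u_S,t)\cap E\in\A$.

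Now fix $S$. As $u_S$ is independent of $(X_f)_{f\notin S}$, the set
$(\Gamma(u_S,t)\cap E)\cup S$ has the law of $G(n,p)\cap E$ conditioned to
contain $S$. It belongs to $\A$ with probability at most
$p^{-|S|}\,\PROB\{G(n,p)\cap E\in\A\}$. The inequality follows on summing over
the at most $\sum_{j\le D}\binom{M}{j}\le (eM/D)^D$ sets $S$.

If $p=1/2$ and $\A$ is decreasing, apply this to the increasing family
$\{E\setminus F:F\in\A\}$, which has the same probability as $\A$, and note that
$\Gamma(-s)$ contains the complement of $\Gamma(s)$.
\end{proof}

The idea comes from learning theory. The points indexed by $S$ are the support
vectors of Vapnik and Chervonenkis \cite{VC74}, and the union bound over $S$ is
the sample compression argument of Littlestone and Warmuth \cite{LW86}; see also
\cite{FW95,BHMZ20}.

Lemma \ref{lem:transfer} yields five of the six necessary conditions, and the
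sixth comes from a similar union bound over sets of $d$ points. The sufficient
conditions for $p=1/2$ are obtained, as in \cite{ABBDLO}, by prescribing a fixed
set $F$ of $M$ pairs. If $\inner{X_f}{s}>0$ for all $f\in F$, then $\Gamma(s)$
contains $F$ and $\Gamma(-s)$ avoids $F$. When $d\ge M$, such an $s$ exists almost
surely, by linear independence. In general, Wendel's theorem \cite{Wen62} states
that
\begin{equation}
\label{eq:wendel}
  \PROB\left\{\exists s:\inner{X_f}{s}>0\ \text{for all}\ f\in F\right\}
  =\PROB\left\{\mathrm{Bin}(M-1,1/2)\le d-1\right\}~,
\end{equation}
which tends to $1$ if $M\to\infty$ and $\liminf d/M>1/2$. Our proofs use
\eqref{eq:wendel} only to gain a constant factor over the condition $d\ge M$.

\medskip
\noindent{\bf Notation and Overview.}
Graphs are identified with their edge sets. We write $\log$ for the natural
logarithm and put $L=\log_2 n$. The parameters $c$ and $\epsilon$ are fixed,
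implied constants may depend on them, and $n$ is large. ``With high probability''
means with probability tending to $1$ as $n\to\infty$.

Sections \ref{sec:clique}, \ref{sec:chromatic}, and \ref{sec:connectivity} treat
clique number, chromatic number, and connectivity. The three theorems and their
parts are numbered as in the arXiv version of \cite{ABBDLO}. Each part implies its
counterpart there, with one exception: Theorem 2.1(iv) of \cite{ABBDLO} is false.
We disprove it and replace it by a bound of the correct order. The Appendix
contains the few facts about normal vectors and about $G(n,p)$ that we need. No
result of \cite{ABBDLO} is assumed.

\section{Clique number}
\label{sec:clique}

Let $p=1/2$ and write $\cl(s)$ for the clique number of $\Gamma(s)$. For fixed
$s$, it is with high probability within $2$ of
\[
  \omega(n)=2\log_2 n-2\log_2\log_2 n+2\log_2 e-1
\]
(Matula \cite{Mat72}). Lowering the clique number takes a nearly quadratic
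dimension, while raising it by a constant factor takes a dimension of order
$\log^2 n$.

\begin{theorem}
\label{thm:clique}
{\sc (clique number.)} Each of the following holds with high probability.
\begin{itemize}
\item[(i)] {\sc (subcritical; necessary.)}
For $d\le n^2/(\log n)^5$, every $s$ has $\cl(s)>\omega(n)-3$.
\item[(ii)] {\sc (subcritical; sufficient.)}
For $d\ge\binom n2$, some $s$ has $\cl(s)=1$. This part holds almost surely for
every $n$.
\item[(iii)] {\sc (supercritical; necessary.)}
Given $c>2$, there is a constant $c'>0$ such that for $d\le c'(\log_2 n)^2$,
every $s$ has $\cl(s)<c\log_2 n$.
\item[(iv)] {\sc (supercritical; sufficient.)}
Given $c>2$ and $c'>c^2/4$, for $d\ge c'(\log_2 n)^2$, some $s$ has
$\cl(s)\ge c\log_2 n$.
\end{itemize}
\end{theorem}

In \cite{ABBDLO}, part (i) requires $d=o(n^2/(\log n)^9)$ and part (iii) requires
$d\le c'\log^2n/\log\log n$.

\begin{proof}
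For part (i), apply Lemma \ref{lem:transfer} to all $M=\binom n2$ pairs with
$D=n^2/(\log n)^5$. The factor in the lemma is
\begin{equation}
\label{eq:global}
  (2eM/D)^D=\exp\left(O\left(n^2L^{-5}\log L\right)\right)~.
\end{equation}
Let $k=\lfloor\omega(n)-2\rfloor>\omega(n)-3$. The graphs without a $k$-clique
form a decreasing family, which has probability $\exp(-\Omega(n^2L^{-4}))$ by
Lemma \ref{lem:clique}. The product of the two bounds tends to $0$.

For part (iii), we first record a special case of Lemma \ref{lem:transfer}. Given
$\beta>0$, choose $\delta=\delta(\beta)\in(0,1)$ with
$(2e/\delta)^\delta\le 2^\beta$. Let $E$ be a set of $M$ pairs and suppose
$d\le\delta M$. Taking $D=\delta M$ and $\A=\{E\}$ or $\A=\{\emptyset\}$ gives
\begin{equation}
\label{eq:local}
  \PROB\{\exists s:E\subseteq\Gamma(s)\}\le 2^{-(1-\beta)M}
  \quad\text{and}\quad
  \PROB\{\exists s:E\cap\Gamma(s)=\emptyset\}\le 2^{-(1-\beta)M}~.
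\end{equation}
Now let $k=\lceil cL\rceil$ and $M=\binom k2\sim c^2L^2/2$, so that $M\ge L^2$.
There are at most $n^k=2^{(2/c+o(1))M}$ sets of $k$ vertices. Fix
$0<\beta<1-2/c$. A union bound and \eqref{eq:local} prove (iii) with
$c'=\delta(\beta)$.

Part (ii) follows from linear independence of all the $X_f$. Part (iv) is
\eqref{eq:wendel} applied to the pairs inside a fixed set of $\lceil cL\rceil$
vertices.
\end{proof}

Theorem 2.1(iv) of \cite{ABBDLO} asserts the conclusion of (iv) already for
$d\ge c'\log^2n/\log\log n$ with $c'>c^2/(2\log 2)$. Part (iii) shows that this is
false. Formula \eqref{eq:wendel} gives an independent check: with $k$ and $M$ as
in the proof of (iii) and $d=o(\log^2n)$, the expected number of $k$-sets that
form a clique in some direction is $2^{-(1-2/c+o(1))M}\to0$. The error in
\cite{ABBDLO} is in the bound on the term $III$ of the second moment. There the
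probability that a pair is an edge in two different directions of a packing is
bounded by a constant less than $1/2$. For directions at angle $\alpha$ this
probability equals $1/2-\alpha/(2\pi)$, and the packing allows $\alpha\to0$.

\section{Chromatic number}
\label{sec:chromatic}

We keep $p=1/2$ and write $\chi(s)$ for the chromatic number of $\Gamma(s)$.
Bollob\'as \cite{Bol88} showed that for fixed $s$ it is $(1+o(1))n/(2\log_2n)$
with high probability. Parts (i) and (ii) below show that lowering it by a
constant factor takes a dimension of order exactly $n\log n$.

\begin{theorem}
\label{thm:chromatic}
{\sc (chromatic number.)} Fix $\epsilon\in(0,1/2)$. Each of the following holds
with high probability.
\begin{itemize}
\item[(i)] {\sc (subcritical; necessary.)}
There is a constant $c'>0$ such that for $d\le c'n\log_2n$, every $s$ has
$\chi(s)\ge(1-\epsilon)n/(2\log_2n)$.
\item[(ii)] {\sc (subcritical; sufficient.)}
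For $d\ge 2n\log_2n$, some $s$ has $\chi(s)\le(1-\epsilon)n/(2\log_2n)$.
\item[(iii)] {\sc (supercritical; necessary.)}
For $d\le n^2/(\log n)^5$, every $s$ has $\chi(s)\le(1+\epsilon)n/(2\log_2n)$.
\item[(iv)] {\sc (supercritical; sufficient.)}
For $d\ge\frac12\left[(1+\epsilon)n/(2\log_2n)\right]^2$, some $s$ has
$\chi(s)\ge(1+\epsilon)n/(2\log_2n)$.
\end{itemize}
\end{theorem}

In \cite{ABBDLO}, the first three parts require $d=o(n/(\log n)^3)$,
$d\ge 2n\log_2n/(1-2\epsilon)$, and $d=o(n^2/(\log n)^6)$, respectively.

\begin{proof}
For parts (i) and (ii), let $k=\lfloor(1-\epsilon)n/(2L)\rfloor$. By convexity,
the number of monochromatic pairs of any map $[n]\to[k]$ is at least
\[
  \frac n2\left(\frac nk-1\right)\ge M:=\lceil(1+\epsilon)nL\rceil~.
\]
For each map, fix a set $E$ of $M$ such pairs. The map is a proper coloring of
$\Gamma(s)$ only if $E\cap\Gamma(s)=\emptyset$. There are at most
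$n^n\le 2^{M/(1+\epsilon)}$ maps. Fix $0<\beta<\epsilon/(1+\epsilon)$. A union
bound and \eqref{eq:local} prove (i) with $c'=\delta(\beta)$.

A map whose color classes have size at most $\lceil n/k\rceil$ has at most
$n^2/(2k)\le 2nL$ monochromatic pairs. If $d\ge 2nL$, some $\Gamma(s)$ avoids all
of them, by linear independence. This proves (ii).

For part (iii), we use the coloring procedure of \cite{Bol88} in two stages. Let
\[
  m_1=\lceil nL^{-0.4}\rceil,\quad k_1=\lfloor\omega(m_1)-2\rfloor\sim 2L,\qquad
  m_2=\lceil nL^{-1.05}\rceil,\quad k_2=\lceil L^{2/3}\rceil~.
\]
In both cases $m_i^2/k_i^4=\Omega(n^2L^{-4.8})$. Let $\A$ be the increasing family
of graphs in which, for $i=1$ or $i=2$, some set of $m_i$ vertices contains no
independent set of size $k_i$. By Lemma \ref{lem:clique}, applied to the
complement, $\A$ has probability at most $2^{n+1}\exp(-\Omega(n^2L^{-4.8}))$. By
Lemma \ref{lem:transfer} and \eqref{eq:global}, with high probability no
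$\Gamma(s)$ is in $\A$. To color a graph outside $\A$, remove independent sets of
size $k_1$ until fewer than $m_1$ vertices remain. Then remove independent sets of
size $k_2$ until fewer than $m_2$ remain, and give each remaining vertex its own
color. The number of colors is at most
\[
  \frac n{k_1}+\frac{m_1}{k_2}+m_2=(1+o(1))\frac n{2L}~.
\]

For part (iv), a fixed set of $\lceil(1+\epsilon)n/(2L)\rceil$ vertices spans at
most $(1+o(1))d$ pairs. By \eqref{eq:wendel}, with high probability it is a clique
in some $\Gamma(s)$.
\end{proof}

\section{Connectivity}
\label{sec:connectivity}

Now let $p=c\log n/n$ with $c>0$. By the theorem of Erd\H{o}s and R\'enyi
\cite{ER59}, a fixed direction typically gives a disconnected graph if $c<1$ and a
connected graph if $c>1$. The opposite behavior first appears in dimension
$n^{1-c+o(1)}$ in the former case, and $(2+o(1))(c-1)\log n/\log\log n$ in the
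latter.

\begin{theorem}
\label{thm:connectivity}
{\sc (connectivity.)} Fix $c,\epsilon>0$, and let $p=c\log n/n$ and
$t=\Phi^{-1}(1-p)$. Each of the following holds with high probability.
\begin{itemize}
\item[(i)] {\sc (subcritical; necessary.)}
For $c<1$ and $d\le n^{1-c}/(7\log n)$, every $\Gamma(s,t)$ is disconnected.
\item[(ii)] {\sc (subcritical; sufficient.)}
For $c\le1$ and $d\ge n^{1-c+\epsilon}$, some $\Gamma(s,t)$ is connected.
\item[(iii)] {\sc (supercritical; necessary.)}
For $c>1$ and $d\le(2-\epsilon)(c-1)\log n/\log\log n$, every $\Gamma(s,t)$ is
connected.
\item[(iv)] {\sc (supercritical; sufficient.)}
For $c>1$ and $d\ge(2+\epsilon)(c-1)\log n/\log\log n$, some $\Gamma(s,t)$ is
disconnected.
\end{itemize}
\end{theorem}

In \cite{ABBDLO}, part (i) requires $d=O(n^{1-c-\epsilon})$, and part (iii) has
$1-\epsilon$ in place of $2-\epsilon$. Part (ii) is stated there for
$d\ge Cn\sqrt{\log n}$, and the exponent $1-c$ is conjectured to be the right one.
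Since the graphs increase with $c$, our part (ii) shows in particular that
$d\ge n$ suffices for every $c>0$.

A \emph{$k$-cut}, for $1\le k\le n/2$, is the set of $k(n-k)$ pairs joining some
$k$ vertices to the rest.

\subsubsection*{Proof of Theorem \ref{thm:connectivity}, part (i).}

The graphs with no isolated vertex form an increasing family. By Lemma
\ref{lem:isolated}, its probability is at most $\exp(-(1/2-o(1))n^{1-c})$. With
$M=\binom n2$ and $D=d$, the factor in Lemma \ref{lem:transfer} is at most
$n^{3d}\le\exp(3n^{1-c}/7)$. The product tends to $0$. \qed

\subsubsection*{Proof of Theorem \ref{thm:connectivity}, part (ii).}

We start from $s_0=(1,0,\ldots,0)$ and tilt it just enough to join the components.
We may assume $\epsilon\le c$. Put
\[
  p'=(c-\epsilon/3)\log n/n,\qquad t'=\Phi^{-1}(1-p'),\qquad
  H=\Gamma(s_0,t'),\qquad m=\lceil n^{1-c+\epsilon/2}\rceil~.
\]
Lemma \ref{lem:cuts}, applied to $p'$, has $a_k=o(1)$ uniformly for $k\ge m$. So
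with high probability $H$ meets every $k$-cut with $k\ge m$. It then has fewer than
$2m$ components, since otherwise the union of $m$ components would define such a
cut missed by $H$. Hence we may choose a set $F$ of $2m$ pairs, depending only on
$H$, such that $H\cup F$ is connected.

Given $H$, the projections $X_f'$ of the $X_f$ onto $s_0^\perp$ are independent
standard normal vectors in dimension $d-1$. Write the point of the affine hull of
$\{X_f':f\in F\}$ nearest to the origin as $rw$, where $r>0$ and $w\in s_0^\perp$
is a unit vector. Then $\inner{X_f}{w}=r$ for all $f\in F$. By Lemma
\ref{lem:affine}, with high probability $r^2\ge d/(4m)$, and so
$r\ge n^{\epsilon/5}$. For $f\notin F$, the variable $\inner{X_f}{w}$ is standard
normal given $H$ and $w$. Thus with high probability these variables, and all the
$\inner{X_f}{s_0}$, are at most $\log n$ in absolute value.

Let $\theta=n^{-\epsilon/6}$ and $s=\sqrt{1-\theta^2}\,s_0+\theta w$. On the events
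above,
\[
  \inner{X_f}{s}\ge n^{\epsilon/30}-\log n\quad\text{for } f\in F,
  \qquad
  \inner{X_f}{s}\ge t'-2\theta\log n\quad\text{for } f\in H\setminus F~.
\]
Both bounds exceed $t$. Indeed, by \eqref{eq:mills}, $t\sim\sqrt{2\log n}$ and
$t'-t\ge(p-p')/\Phi'(t)\ge\epsilon/(6ct)$. Therefore
$\Gamma(s,t)\supseteq H\cup F$. \qed

\subsubsection*{Proof of Theorem \ref{thm:connectivity}, part (iii).}

We use the first moment count of the facets of a Gaussian polytope, which goes
back to R\'enyi and Sulanke \cite{RS63} and Raynaud \cite{Ray70}. See \cite{BLR18}
for this count in growing dimension, and \cite{Mil26} for a similar use of it to
bound an inradius.

Fix a $k$-cut $E$, let $M=k(n-k)>d$, and let $P$ be the convex hull of
$\{X_f:f\in E\}$. If $\Gamma(s,t)$ misses $E$, then $ts\notin P$. So $ts$ violates
some facet inequality $\inner{x}{u}\le y$ of $P$ with $\|u\|=1$, which forces
$y<t$. This facet is spanned by $d$ of the points, and the other $M-d$ points
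satisfy its inequality. By Lemma \ref{lem:affine}, the distance from the origin to
the hyperplane through $d$ given points is distributed as $|Y|$, where $Y$ is
centered normal with variance $1/d$. Summing over the $d$-sets and the two unit
normals, we obtain
\[
  \PROB\{\exists s:\Gamma(s,t)\cap E=\emptyset\}
  \le 2\binom Md\,\EXP\left[\Phi(Y)^{M-d}\,\mathbf{1}_{\{Y<t\}}\right]~.
\]
The function $\log\Phi$ is concave, and its derivative at $t$ is at least $tp$ by
\eqref{eq:mills}. Also $(M-d)p\ge d$, since $M\ge n-1$ and $d=o(\log n)$. Hence
$\Phi(y)^{M-d}\le(1-p)^{M-d}e^{dt(y-t)}$ for $y<t$. Using
$\EXP e^{dt(Y-t)}=e^{-dt^2/2}\le(6tp)^d$, $\binom Md\le(eM/d)^d$, and
$Mp\le ck\log n$, we find a constant $C=C(c)$ such that
\[
  \PROB\{\exists s:\Gamma(s,t)\cap E=\emptyset\}
  \le\left(\frac{C(\log n)^{3/2}}{d}\right)^{d}k^d\,(1-p)^{k(n-k)}~.
\]
The first factor increases with $d$ in the allowed range, so it is at most
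$n^{(1-\epsilon/2)(c-1)+o(1)}$. It remains to sum the other factors over all cuts.
By Lemma \ref{lem:cuts} and the inequality $k^d\le e^{dk}$,
\[
  \sum_{1\le k\le n/2}\binom nk k^d(1-p)^{k(n-k)}
  \le\sum_{1\le k\le n/2}(e^da_k)^k\le n^{1-c+o(1)}~.
\]
The last step holds because $e^d=n^{o(1)}$, so that $e^da_k\le n^{1-c+o(1)}$ for
$k\le n/\log n$ and $e^da_k\le1/2$ for larger $k$. Thus some $\Gamma(s,t)$ is
disconnected with probability at most $n^{-\epsilon(c-1)/2+o(1)}$. \qed

\subsubsection*{Proof of Theorem \ref{thm:connectivity}, part (iv).}

As in \cite{ABBDLO}, we apply the second moment method to the isolated vertices in
a separated set of directions. The correlation estimate that this requires takes
one line.

Let $\theta=\log\log n/\sqrt{\log n}$. By comparing volumes, a maximal
$\theta$-separated subset of the unit ball of $\R^{d-1}$ has at least
$\theta^{-(d-1)}$ points. Lifting it to the upper hemisphere gives a
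$\theta$-separated set $\cP\subset S^{d-1}$ with
$|\cP|\ge n^{(1+\epsilon/2)(c-1)-o(1)}$. Distinct $s,s'\in\cP$ satisfy
$\|s+s'\|^2\le4-\theta^2$. So by \eqref{eq:mills}, the probability $\rho$ that a
pair $f$ belongs to both $\Gamma(s,t)$ and $\Gamma(s',t)$ satisfies
\[
  \rho\le\PROB\left\{\inner{X_f}{s+s'}\ge2t\right\}
  \le e^{-2t^2/(4-\theta^2)}\le 6tp\,e^{-t^2\theta^2/8}=o(1/n)~.
\]
Let $Z$ count the $(i,s)\in[n]\times\cP$ such that $i$ is isolated in
$\Gamma(s,t)$. Each is counted with probability $q=(1-p)^{n-1}\sim n^{-c}$, so
$\EXP Z=n|\cP|q\to\infty$. Distinct $(i,s)$ and $(j,s')$ are both counted with
probability at most $(1-p)^{2n-3}$ if $i\ne j$, and with probability
$(1-2p+\rho)^{n-1}$ if $i=j$. Both are $(1+o(1))q^2$, uniformly. Hence
$\EXP[Z^2]\le\EXP Z+(1+o(1))(\EXP Z)^2$, and $Z>0$ with high probability by
Chebyshev's inequality. \qed

\section{Appendix}

The facts below are standard or elementary, and none of them involves the family
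$\Gamma(s,t)$.

\subsection{Normal vectors}

We use the usual tail bounds $1-\Phi(x)\le e^{-x^2/2}$ and
$x\Phi'(x)/(1+x^2)\le1-\Phi(x)\le\Phi'(x)/x$, valid for $x>0$. For
$p=1-\Phi(t)=c\log n/n$ and large $n$, they give
\begin{equation}
\label{eq:mills}
  tp\le\Phi'(t)\le2tp,\qquad e^{-t^2/2}\le6tp,\qquad t^2\sim2\log n~.
\end{equation}
The next fact is well known in stochastic geometry (see, e.g., \cite{KTZ20}).

\begin{lemma}
\label{lem:affine}
Let $r$ be the distance from the origin to the affine hull of independent standard
normal vectors $N_1,\ldots,N_m$ in $\R^d$, where $m\le d$. Then $mr^2$ is
chi-squared with $d-m+1$ degrees of freedom.
\end{lemma}

\begin{proof}
The mean $\bar N$ is centered normal with covariance $I/m$. It is independent of
the vectors $N_i-\bar N$, which almost surely span a subspace $V$ of dimension
$m-1$. The affine hull is $\bar N+V$, so $r$ is the length of the projection of
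$\bar N$ onto $V^\perp$.
\end{proof}

\subsection{Random graph lemmas}

The first lemma is a version of a textbook calculation with Janson's inequality
(compare \cite[Chapter 10]{AS}).

\begin{lemma}
\label{lem:clique}
For all sufficiently large $m$ and all integers $k$ with
$(\log_2m)^{2/3}\le k\le\omega(m)-2$, the probability that $G(m,1/2)$ has no
$k$-clique is at most $\exp(-m^2/(6k^4))$.
\end{lemma}

\begin{proof}
Write $\ell=\log_2m$ and $\omega=\omega(m)$, and note that $k\le2\ell$. Let
$\mu=\binom mk2^{-\binom k2}$ be the expected number of $k$-cliques. Let $\Delta$
be the expected number of ordered pairs of $k$-cliques, possibly equal, that share
an edge. Janson's inequality \cite[Theorem 2.14]{JLR} bounds the probability in
question by $\exp(-\mu^2/(2\Delta))$. We have
\[
  \frac{\Delta}{\mu^2}=\sum_{j=2}^kg_j,\qquad\text{where}\quad
  g_j=\frac{\binom kj\binom{m-k}{k-j}}{\binom mk}\,2^{\binom j2}~.
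\]
The fraction is at most $(k^2/m)^j$, and its numerator is at most $(km)^{k-j}$.
Since $\binom k2-\binom j2\ge j(k-j)$, this gives the two bounds
\[
  g_j\le\frac{2k^4}{m^2}\left(\frac{k^22^{(j+1)/2}}{m}\right)^{j-2}
  \qquad\text{and}\qquad
  g_j\le\frac1\mu\left(\frac{km}{2^j}\right)^{k-j}~.
\]
Use the first for $j\le3\ell/2$ and the second for $j>3\ell/2$. In each case the
expression in parentheses is uniformly $o(1)$, so
$\Delta/\mu^2\le(1+o(1))(2k^4/m^2+1/\mu)$.

Finally, $\binom mk\ge(em/k)^k/(3\sqrt k)$ by Stirling's formula, and
$em/k\ge em/(2\ell)=2^{(\omega-1)/2}$. As $2\le k\le\omega-2$ and $\ell^2\le k^3$,
\[
  \mu\ge\frac{2^{k(\omega-k)/2}}{3\sqrt k}\ge\frac{2^{\omega-2}}{3\sqrt k}
  =\frac{e^2m^2}{24\ell^2\sqrt k}\ge\frac{m^2}{4k^{7/2}}~.
\]
Hence $\Delta/\mu^2\le3k^4/m^2$ for large $m$.
\end{proof}

\begin{lemma}
\label{lem:isolated}
The probability that $G(n,p)$ has no isolated vertex is at most
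$\exp(-n(1-p)^n/2)$.
\end{lemma}

\begin{proof}
Reveal the graph in rounds. In each round, choose an unmarked vertex $v$ and
examine the unexamined pairs at $v$ one at a time. As soon as an edge is found,
mark both of its ends and end the round. At least $n/2$ rounds can be played. Given
the past, a round finds no edge with probability at least $(1-p)^n$. In that case
$v$ is isolated, because every pair examined earlier at an unmarked vertex is a
non-edge. The probability of having no isolated vertex is therefore at most
$(1-(1-p)^n)^{n/2}$.
\end{proof}

\begin{lemma}
\label{lem:cuts}
Let $p=c\log n/n$ and $1\le k\le n/2$. The expected number of $k$-cuts missed by
$G(n,p)$ is at most
\[
  \binom nk(1-p)^{k(n-k)}\le a_k^k,\qquad\text{where}\quad
  a_k=\begin{cases}
    e^{1+c}\,n^{1-c}/k & \text{if } k\le n/\log n,\\
    e\,n^{-c/2}\log n & \text{otherwise.}
  \end{cases}
\]
\end{lemma}

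\begin{proof}
The $k$th root of the left-hand side is at most $(en/k)\,n^{-c(1-k/n)}$. In the
first case use $n^{ck/n}\le e^c$. In the second use $n/k\le\log n$ and
$1-k/n\ge1/2$.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{2pt}

\bibitem{ABBDLO}
L.~Addario-Berry, S.~Bhamidi, S.~Bubeck, L.~Devroye, G.~Lugosi, and R.~I. Oliveira.
Exceptional rotations of random graphs: a VC theory.
\emph{Journal of Machine Learning Research}, 16:1893--1922, 2015.
arXiv:1506.02811.

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}. Wiley, 1992.

\bibitem{Bol88}
B.~Bollob\'as.
The chromatic number of random graphs.
\emph{Combinatorica}, 8:49--55, 1988.

\bibitem{BLR18}
K.~J. B\"or\"oczky, G.~Lugosi, and M.~Reitzner.
Facets of high-dimensional Gaussian polytopes.
arXiv:1808.01431.

\bibitem{BHMZ20}
O.~Bousquet, S.~Hanneke, S.~Moran, and N.~Zhivotovskiy.
Proper learning, Helly number, and an optimal SVM bound.
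In \emph{Conference on Learning Theory}, 2020. arXiv:2005.11818.

\bibitem{ER59}
P.~Erd\H{o}s and A.~R\'enyi.
On random graphs I.
\emph{Publicationes Mathematicae Debrecen}, 6:290--297, 1959.

\bibitem{FW95}
S.~Floyd and M.~Warmuth.
Sample compression, learnability, and the Vapnik-Chervonenkis dimension.
\emph{Machine Learning}, 21:269--304, 1995.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

\bibitem{KTZ20}
Z.~Kabluchko, C.~Th\"ale, and D.~Zaporozhets.
Beta polytopes and Poisson polyhedra: $f$-vectors and angles.
arXiv:1805.01338.

\bibitem{LW86}
N.~Littlestone and M.~Warmuth.
Relating data compression and learnability.
Manuscript, University of California, Santa Cruz, 1986.

\bibitem{Mat72}
D.~W. Matula.
The employee party problem.
\emph{Notices of the American Mathematical Society}, 19:A-382, 1972.

\bibitem{Mil26}
T.~Milo.
Combinatorial Dvoretzky theory.
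arXiv:2611.26253, 2026.

\bibitem{Ray70}
H.~Raynaud.
Sur l'enveloppe convexe des nuages de points al\'eatoires dans $R^n$.~I.
\emph{Journal of Applied Probability}, 7:35--48, 1970.

\bibitem{RS63}
A.~R\'enyi and R.~Sulanke.
\"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete},
2:75--84, 1963.

\bibitem{VC74}
V.~N. Vapnik and A.~Ya. Chervonenkis.
\emph{Theory of Pattern Recognition} (in Russian). Nauka, Moscow, 1974.

\bibitem{Wen62}
J.~G. Wendel.
A problem in geometric probability.
\emph{Mathematica Scandinavica}, 11:109--111, 1962.

\end{thebibliography}

\end{document}
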